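# Habiro series for every Eichler integral of every Brieskorn sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovejoy, Osburn and Storzer found ten families of $q$-multisums whose values at roots of unity are limits of Eichler integrals attached to the Brieskorn spheres $\Sigma(2,3,6p\pm1)$. These cover at most five Eichler integrals per sphere. We prove an identity of this kind for every Eichler integral of every Brieskorn sphere. Our identities hold to all orders at every root of unity, and the multisums have bounded dimension. We also determine exactly which partial theta series with periodic integer coefficients come from the Habiro ring.

## 1. Introduction

Write $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and let ${n\brack k}$ be the $q$-binomial coefficient. Put
$$R=\mathbb Z[q^{\pm1}],\qquad R_L=R/(q)_LR,\qquad \mathcal H=\varprojlim R_L .$$
An element $H$ of the Habiro ring $\mathcal H$ [Ha1] has a Taylor series $H(\zeta e^{-h})\in\mathbb C[[h]]$ at each root of unity $\zeta$. For a function $F$ on $0<|q|<1$, write $F\sim H$ if, for **every** $\zeta$, this Taylor series is the full asymptotic expansion of $F(\zeta e^{-h})$ as $h\to0^+$. In particular, $H(\zeta)$ is then the radial limit of $F$.

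Let $\mathbf p=(p_1,p_2,p_3)$ be pairwise coprime positive integers, let $P=p_1p_2p_3$, and let $0<\ell_i<p_i$. Put $\chi(n)=-\epsilon_1\epsilon_2\epsilon_3$ if $n\equiv P(1+\sum\epsilon_i\ell_i/p_i)\pmod{2P}$ with $\epsilon_i=\pm1$, and $\chi(n)=0$ otherwise. The Eichler integrals of $\Sigma(p_1,p_2,p_3)$ are
$$\widetilde\Phi^{\boldsymbol\ell}_{\mathbf p}=\sum_{n\ge0}\chi(n)q^{n^2/4P}.$$

### Previous results

* For $\boldsymbol\ell=(1,1,1)$, the radial limits give Witten–Reshetikhin–Turaev (WRT) invariants, by Lawrence–Zagier [LZ] and Hikami [Hi1]. These invariants lift to $\mathcal H$ by Habiro [Ha2]. Hikami [Hi2] gave multisums for $\Sigma(2,3,6p\pm1)$ and conjectured identities for some other $\boldsymbol\ell$; see also Matsusaka [Ma].
* The strongest explicit result I know is that of Lovejoy, Osburn and Storzer [LOS], which includes Hikami's conjectures. It expresses the radial limits of $\widetilde\Phi^{(1,1,\ell)}_{(2,3,c)}$ as $p$-fold sums in the cases
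$$c=6p-1,\ \ell\in\{1,p,2p-1,2p,3p-1\};\qquad c=6p+1,\ \ell\in\{1,p,2p,2p+1,3p\}.$$
* Garoufalidis and Lê [GL] lift the WRT invariant of any coloured link in a homology sphere to $\mathcal H$, up to a fractional power of $q$. Their formula has one infinite sum for each component of a surgery link. Colouring the exceptional fibres should give a topological route to the radial-limit part of Theorem 1(i) below. We use no topology.

### New results

Put $\sigma=\sum\ell_i/p_i$. For $k\in\mathbb Z$ and $S\subseteq\{1,2,3\}$ define
$$y=y(k,S)=k+\sum_{i\in S}\frac{\ell_i}{p_i},\qquad E(k,S)=P\,y\,(y+1-\sigma)\in\mathbb Z. \tag{1}$$
Let $\rho=\sum(-1)^{|S|}q^{E(0,S)}$, summed over those $S$ with $2y(0,S)<\sigma-1$.

**Theorem 1.** *Let $\mathbf p$ and $\boldsymbol\ell$ be arbitrary as above.*

*(i) There is $Z_{\mathbf p}(\boldsymbol\ell)\in\mathcal H$ such that*
$$\tfrac12\,q^{-P(1-\sigma)^2/4}\,\widetilde\Phi^{\boldsymbol\ell}_{\mathbf p}+\rho\ \sim\ Z_{\mathbf p}(\boldsymbol\ell).$$

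*(ii) The element $Z_{\mathbf p}(\boldsymbol\ell)$ is given by the explicit iterated $q$-hypergeometric sum of §5.3. This has at most eleven nested summations, of which at most three are infinite. Restricting the infinite ones, from the outside in, to $n<2L$, $n<4L$ and $n<8L$ gives a Laurent polynomial congruent to $Z_{\mathbf p}(\boldsymbol\ell)$ modulo $(q)_L$.*

For the spheres treated in [LOS], a double sum suffices for every $\ell$. Define
$$O_n(p,\ell)=\sum_{k\in\mathbb Z}(-1)^kq^{(2p+1)k(k+1)/2-\ell k}{2n+1\brack n-k},$$
$$A_n(p,b)=\sum_{k\in\mathbb Z}(-1)^kq^{k(k+1)/2+pk^2+bk}{2n\brack n-k}.$$
Since $\ell$ and $c-\ell$ give the same Eichler integral of $\Sigma(2,3,c)$, we may assume $\ell<c/2$.

**Theorem 2.** *Let $p\ge1$, $c=6p\pm1$, $1\le\ell<c/2$, $b=\frac{c-1}2-\ell$ and $Z_\ell=Z_{(2,3,c)}(1,1,\ell)$. Put*
$$(u_n,v_n)=\begin{cases}(q^{n+1},\,q^n)&\text{if }c=6p-1,\\ (q^{-(n+1)^2},\,q^{-n(n+1)})&\text{if }c=6p+1.\end{cases}$$
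*Then, with $\rho=1$ if $6\ell>c$ and $\rho=0$ otherwise,*
$$\tfrac12q^{-\frac{(c-6\ell)^2}{24c}}\,\widetilde\Phi^{(1,1,\ell)}_{(2,3,c)}+\rho\ \sim\ Z_\ell=-\sum_{n\ge0}u_nO_n(p,\ell)=1-q^{2p-\ell}\sum_{n\ge0}v_nA_n(p,b). \tag{2}$$
*Moreover, with $n_p=n$ and sums over $n_1,\dots,n_{p-1}\ge0$,*
$$O_n(p,\ell)=(q^{n+1})_{n+1}\sum q^{n_\ell+\dots+n_{p-1}}\prod_{i=1}^{p-1}q^{n_i^2}{n_{i+1}+\delta_{i+1,\ell}\brack n_i}\qquad(1\le\ell\le p), \tag{3}$$
$$A_n(p,b)=(q^{n+1})_{n}\sum q^{n_1+\dots+n_b}\prod_{i=1}^{p-1}q^{n_i^2}{n_{i+1}\brack n_i}\qquad(0\le b\le p). \tag{4}$$

The ten families of [LOS] are the cases $\ell\in\{1,p\}$ and $b\in\{0,p-1,p\}$; see §6.3. For $\ell$ outside the ranges of (3) and (4), I obtain the double sums (2) but no sum of Andrews–Gordon shape.

Guerzhoy, Kent and Rolen [GKR] asked which partial theta functions satisfy "strange identities" with elements of $\mathcal H$. Our last theorem answers this for series with periodic integer coefficients and no polynomial weight.

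Let $P\ge1$ and $\Lambda$ be any integers, and put $Q(m)=m(m-\Lambda)/P$. Let $f:\mathbb Z/P\to\mathbb Z$ be supported where $Q$ is an integer, and set
$$\theta_f=\sum_{m\ge0}f(m)q^{Q(m)}.$$
Let $\Pi$ be the set of primes dividing $P$. For $S\subseteq\Pi$, let $\iota_S$ be the involution of $\mathbb Z/P$ that acts as $m\mapsto\Lambda-m$ on the $\pi$-primary factors with $\pi\in S$, and trivially on the others.

**Theorem 3.** *The following are equivalent.*

*(a) $\theta_f\sim H$ for some $H\in\mathcal H$.*

*(b) For some integer $D\ge1$ and some $H\in\mathcal H$, the function $D\theta_f$ has radial limit $H(\zeta)$ at every root of unity $\zeta$.*

*(c) For every prime $\pi$, one has $\sum_{S\subseteq\Pi\setminus\{\pi\}}f\circ\iota_S=0$.*

Condition (c) says that every nonzero simultaneous eigencomponent of $f$ under the $\iota_{\{\pi\}}$ is odd at two or more primes. For Eichler integrals of weight $3/2$ theta series we have $f(\Lambda-m)=-f(m)$, so each component must be odd at **three or more** primes.

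Up to a power of $q$ and finitely many terms, every series $\sum_{n\ge0}g(n)q^{(n^2-a)/b}$ with integer exponents and integer coefficients $g$ of period $M$ is some $\theta_f$. To see this, choose $n_0$ with $g(n_0)\neq0$ and put $m=M(n-n_0)$, $\Lambda=-2Mn_0$ and $P=M^2b$.

## 2. Abel sums in the Habiro ring

The ring $R_L$ is a free $\mathbb Z$-module of finite rank. The substitutions $q=\zeta e^{-h}$ identify
$$R_L\otimes\mathbb C=\prod_\zeta\mathbb C[h]/\big(h^{\lfloor L/\operatorname{ord}\zeta\rfloor}\big).$$
Thus $\mathcal H\subset\prod_\zeta\mathbb C[[h]]$, and $(q)_n$ is not a zero divisor in $\mathcal H$. The kernel of $\mathcal H\to R_L$ is $(q)_L\mathcal H$, because $(q)_{n-L}$ divides $(q)_n/(q)_L$ for $n\ge L$.

Call $a:\mathbb Z\to R$ *admissible* if it satisfies two conditions:

* $a(j)=0$ for $j\ll0$;
* each Taylor coefficient of $a(j)$ at each $\zeta$ is, for large $j$, a finite linear combination of sequences $j^d\omega^j$, where $\omega$ is a root of unity whose order has at least two distinct prime factors.

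**Lemma 4.** *If $a$ is admissible, the Abel sums*
$${\sum_j}^*a(j):=\lim_{z\to1^-}\sum_ja(j)z^j,$$
*computed in each $R_L\otimes\mathbb C$, exist and define an element of $\mathcal H$.*

*Proof.* Fix $L$. Only finitely many Taylor coefficients are involved. Hence there is a product $W(z)$ of cyclotomic polynomials, each of an order with at least two distinct prime factors, such that $W(z)\sum a(j)z^j$ is a Laurent polynomial in $z$. Its coefficients lie in $R_L$. Each such cyclotomic polynomial equals $1$ at $z=1$, so the limit exists and lies in $R_L$. The limits are compatible as $L$ varies. ∎

Now let $f:\mathbb Z\to\mathbb Z$ be periodic, and let $Q\in\mathbb Q[j]$ be quadratic and integral on the support of $f$. Put $g(j)=f(j)q^{Q(j)}$ and $f_\zeta(j)=f(j)\zeta^{Q(j)}$. The function $f_\zeta$ is periodic. Its *frequencies* are the $\omega$ for which $\omega^j$ occurs in its Fourier expansion. Call $g$ *good* if no $f_\zeta$ has a frequency of order $\pi^e$ with $\pi$ prime and $e\ge0$.

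**Lemma 5.** *(a) If $g$ is good, the restrictions of $g(j)$ and $g(-j)$ to $j\ge0$ are admissible, and*
$${\sum_{j\ge0}}^*g(j)+{\sum_{j\ge1}}^*g(-j)=0.$$

*(b) Suppose $Q$ has positive leading coefficient. If $f_\zeta$ has mean zero, then $\sum_{j\ge0}f_\zeta(j)e^{-hQ(j)}$ has the asymptotic expansion*
$$\sum_{k\ge0}\frac{(-h)^k}{k!}\,{\sum_{j\ge0}}^*f_\zeta(j)Q(j)^k .$$
*Otherwise it is unbounded as $h\to0^+$. In particular, $\sum_{j\ge0}g(j)\sim\sum^*_{j\ge0}g(j)$ when $g$ is good.*

Part (b) is essentially in [LZ]; we include a proof.

*Proof.* (a) The Taylor coefficients of $g(j)$ are $f_\zeta(j)(-Q(j))^k/k!$, which gives admissibility. For $\omega\ne1$, the series $\sum_{j\ge0}j^d\omega^jz^j$ and $-\sum_{j<0}j^d\omega^jz^j$ are expansions of the same rational function $(z\partial_z)^d(1-\omega z)^{-1}$, which is regular at $z=1$. This gives the identity.

(b) For a root of unity $\omega\ne1$, put $I(\phi)=\sum_{j\ge0}\omega^j\phi(j)$ and $\nabla\phi(j)=\phi(j+1)-\phi(j)$. Summing by parts $K$ times gives
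$$I(\phi)=\sum_{i<K}\frac{\omega^i\,\nabla^i\phi(0)}{(1-\omega)^{i+1}}+\Big(\frac{\omega}{1-\omega}\Big)^KI(\nabla^K\phi).$$
For $\phi=e^{-hQ}$, the last term is $O(\int|\phi^{(K)}|)=O(h^{(K-1)/2})$. The same formula holds for the Abel sum with $\phi=Q^k$, and then the last term vanishes if $2k<K$. Comparing the two proves the expansion. A nonzero mean adds a nonzero multiple of the unbounded sum $\sum e^{-hQ(j)}$. ∎

## 3. Proof of Theorem 3

The implication (a)⇒(b) is trivial.

**(c)⇒(a).** Let $\zeta$ have order $N$. The value $f_\zeta(m)$ depends only on $f(m)$ and on $m(m-\Lambda)$ modulo $PN$. Define $\iota_S$ on $\mathbb Z/PN$ by the same recipe as on $\mathbb Z/P$. It preserves $m(m-\Lambda)$.

Suppose $\omega^{PN}=1$ and $\omega$ has $\pi$-power order. Then $\iota_S$ also preserves $\omega^{-m}$ whenever $\pi\notin S$. Averaging over $S\subseteq\Pi\setminus\{\pi\}$ and using (c) gives
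$$\sum_{m\bmod PN}f_\zeta(m)\omega^{-m}=0 .$$
So $fq^Q$ is good, and Lemmas 4 and 5 give (a).

**(b)⇒(c).** By Lemma 5(b), every $f_\zeta$ has mean zero and $D\sum^*_{m\ge0}f_\zeta(m)=H(\zeta)$. Let
$$f_{N,v}=\frac1N\sum_{\zeta^N=1}\zeta^{-v}f_\zeta$$
be the restriction of $f$ to the set where $Q(m)\equiv v\pmod N$. It has mean zero. Since $H$ is congruent to an integer polynomial modulo $q^N-1$,
$$D\,{\sum_{m\ge0}}^*f_{N,v}(m)=\frac1N\sum_{\zeta^N=1}\zeta^{-v}H(\zeta)\in\mathbb Z. \tag{5}$$

The $\iota_S$ preserve the set of classes on which $Q$ is integral, so it suffices to check (c) on such a class. Choose a representative $a\in\mathbb Z$ with $d=2a-\Lambda\ne0$. Take $N=P^e$ with $e$ large, and $v=Q(a)$. The condition $Q(m)\equiv v\pmod N$ becomes
$$(m-a)\big(m-(\Lambda-a)\big)\equiv0\pmod{P^{e+1}}.$$
The two factors differ by $d$. Hence, at each $\pi\in\Pi$, the condition says that one factor is divisible by $K_\pi=\pi^{(e+1)v_\pi(P)-v_\pi(d)}$, where $v_\pi$ is the $\pi$-adic valuation.

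Put $K=\prod_{\pi\in\Pi}K_\pi$, a multiple of $P$. The solutions form $2^{|\Pi|}$ distinct classes $a_S$ modulo $K$, indexed by $S\subseteq\Pi$. Here $a_S\equiv\Lambda-a\pmod{K_\pi}$ for $\pi\in S$, and $a_S\equiv a\pmod{K_\pi}$ otherwise. Take $0\le a_S<K$.

The mean-zero property gives $\sum_{S\subseteq\Pi}f(\iota_Sa)=0$, which is (c) for $\pi\notin\Pi$. It also gives
$${\sum_{m\ge0}}^*f_{N,v}(m)=\lim_{z\to1}\frac{\sum_Sf(\iota_Sa)z^{a_S}}{1-z^K}=-\frac1K\sum_Sf(\iota_Sa)\,a_S .$$
Now fix $\pi\in\Pi$ and put $\gamma=\sum_{S\not\ni\pi}f(\iota_Sa)$. Then
$$\sum_Sf(\iota_Sa)a_S\equiv a\gamma-(\Lambda-a)\gamma=d\gamma\pmod{K_\pi}.$$
By (5), $K_\pi$ divides $Dd\gamma$. Letting $e\to\infty$ gives $\gamma=0$. ∎

## 4. The elements $Z_{\mathbf p}(\boldsymbol\ell)$

We now allow any $\boldsymbol\ell\in\mathbb Z^3$ and any pairwise coprime $\mathbf p=(s,t,c)$ with $s,t>0$ and $c\ne0$. We keep $P=stc$ and the notation (1). Put
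$$\nu=st-\ell_1t-\ell_2s,\qquad Q(j)=\frac{c\,j(j+\nu)}{st}-\ell_3j,$$
$$\sum_j\psi(j)z^j=\frac{(1-z^{\ell_1t})(1-z^{\ell_2s})}{1-z^{st}}\in\mathbb Z((z)).$$

The integer $\psi(j)$ counts, with sign $(-1)^{|S|}$, the pairs $(k,S)$ with $k\ge0$, $S\subseteq\{1,2\}$ and $st\,y(k,S)=j$. For such a pair, $st$ divides $j(j+\nu)$ and $E(k,S)=Q(j)$. Allowing all $k\in\mathbb Z$ gives instead the periodic function
$$\bar\psi(j)=(\mathbf 1_{s\mid j}-\mathbf 1_{s\mid j+\nu})(\mathbf 1_{t\mid j}-\mathbf 1_{t\mid j+\nu}),$$
which equals $\psi(j)$ for large $j$.

**Lemma 6.** *The function $\bar\psi(j)q^{Q(j)}$ is good.*

*Proof.* Let $\zeta$ have order $N$ and let $\pi$ be a prime. By symmetry, assume $\pi\nmid s$. Write $stN=K_1K_2$, where $K_1$ is the largest divisor composed of primes dividing $s$. Let $c\bar c\equiv1\pmod{K_1}$, and define an involution of $\mathbb Z/stN$ by
$$\iota(j)\equiv-j-\nu+\bar c\,\ell_3st\pmod{K_1},\qquad \iota(j)\equiv j\pmod{K_2}.$$
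It preserves $st\,Q(j)$ modulo $stN$, so it preserves $\zeta^{Q(j)}$ on the support of $\bar\psi$. It exchanges the conditions $s\mid j$ and $s\mid j+\nu$ and fixes $j$ modulo $t$, so it negates $\bar\psi$. If $\omega^{stN}=1$ and $\omega$ has $\pi$-power order, then $\iota$ preserves $\omega^{-j}$. Hence the Fourier coefficient of $\bar\psi(j)\zeta^{Q(j)}$ at $\omega$ equals its own negative. ∎

By Lemmas 4–6 we may define
$$Z_{\mathbf p}(\boldsymbol\ell)={\sum_j}^*\psi(j)\,q^{Q(j)}\in\mathcal H. \tag{6}$$
Below, Abel sums over pairs $(k,S)$ are taken with the weight $z^{y(k,S)}$.

**Lemma 7.** *We have*
$$Z_{\mathbf p}(\boldsymbol\ell)={\sum_{k\ge0,\ 3\notin S}}^{\!\!*}(-1)^{|S|}q^{E(k,S)}={\sum_{k\ge0,\ 3\in S}}^{\!\!*}(-1)^{|S|}q^{E(k,S)} .$$
*Thus $2Z_{\mathbf p}(\boldsymbol\ell)$ is the Abel sum over $k\ge0$ and all $S$. In particular, for positive triples, $Z_{\mathbf p}(\boldsymbol\ell)$ is invariant under simultaneous permutations of $\mathbf p$ and $\boldsymbol\ell$.*

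*Proof.* The first equality is (6). The map $(k,S)\mapsto(-1-k,\{1,2,3\}\setminus S)$ sends $y$ to $\sigma-1-y$. It therefore preserves $E$, and it reverses the sign. So the second sum is
$$-{\sum_j}^*(\bar\psi-\psi)(-j)\,q^{Q(-j)}.$$
This equals (6) by Lemma 5(a), after moving finitely many terms. ∎

**Proof of Theorem 1(i).** Apply Lemma 5(b) to both halves in Lemma 7. This gives
$$\sum_{k\ge0}\sum_S(-1)^{|S|}q^{E(k,S)}\sim2Z_{\mathbf p}(\boldsymbol\ell). \tag{7}$$
Let $\epsilon_i=1$ for $i\in S$ and $\epsilon_i=-1$ otherwise. Put
$$\sigma_S=\sum\epsilon_i\ell_i/p_i=2y(0,S)-\sigma,\qquad n=P(2k+1+\sigma_S).$$
Then $\chi(n)=(-1)^{|S|}$ and $E(k,S)=n^2/4P-P(1-\sigma)^2/4$.

The number $\sigma_S$ lies in $(-3,3)$ and is not an integer. So the pairs with $n>0$ are obtained from those with $k\ge0$ as follows: whenever $\sigma_S<-1$, replace $(0,S)$ by $(-1,\{1,2,3\}\setminus S)$. These two terms have the same exponent and opposite signs. Hence the left side of (7) equals $q^{-P(1-\sigma)^2/4}\widetilde\Phi^{\boldsymbol\ell}_{\mathbf p}+2\rho$. ∎

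## 5. An explicit formula for every triple

### 5.1. Expanding a Gaussian

For integers $r,b$ put
$$B_n(r,b)=\sum_{i=0}^n(-1)^{n-i}q^{\binom{n-i}2+ri^2+bi}{n\brack i}.$$
For every integer $x$ we have
$${x\brack n}=\frac{(q^{x-n+1})_n}{(q)_n}=\frac1{(q)_n}\sum_{i=0}^n(-1)^iq^{\binom{i+1}2-ni}{n\brack i}q^{ix}\in R. \tag{8}$$

The divisibility in the next lemma is due to Beliakova, Chen and Lê [BCL]. The expansion is a $q$-Mahler expansion in the sense of Conrad [C].

**Lemma 8.** *The polynomial $(q)_n/(q)_{\lfloor n/2\rfloor}$ divides $B_n(r,b)$ in $R$. For all $x\in\mathbb Z$,*
$$q^{rx^2+bx}\equiv\sum_{n<2L}B_n(r,b){x\brack n}\pmod{(q)_L}. \tag{9}$$

*Proof.* Let $g(x)=q^{rx^2+bx}$ and let $T$ be the shift $x\mapsto x+1$. By the $q$-binomial theorem, $B_n$ is the value at $x=0$ of $\prod_{i=0}^{n-1}(T-q^i)g$.

Put $q=\zeta e^{-h}$, with $\zeta$ of order $N$. Let $\mathcal F_d$ be the space of series $\sum_kh^kg_k(x)$ such that, on each class modulo $N$, the function $g_k$ is a polynomial of degree at most $2k-d$. Then $g\in\mathcal F_0$. The operator $T$ preserves $\mathcal F_d$, while $h$ and $T^N-1$ map $\mathcal F_d$ into $\mathcal F_{d+1}$.

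A product of $N$ consecutive factors $T-q^i$ is congruent to $T^N-1$ modulo $h$. So $B_n$ vanishes at $\zeta$ to order at least $\lceil d/2\rceil$, where $d=\lfloor n/N\rfloor$. This is exactly the order of vanishing of $(q)_n/(q)_{\lfloor n/2\rfloor}$, whose leading coefficient is $\pm1$. The divisibility follows.

In particular, $(q)_L$ divides $B_n$ for $n\ge2L$. For $x\ge0$, $q$-binomial inversion gives $g(x)=\sum_nB_n{x\brack n}$, and hence (9). Both sides of (9) are quasi-polynomial functions of $x$ with values in $R_L\otimes\mathbb C$, so they agree on all of $\mathbb Z$. ∎

We will use the following consequence of (8). If $a(j)q^{ij}$ is admissible for every $i\in\mathbb Z$, then so is $a(j){\pm j\brack n}$. Indeed, its Taylor coefficients are finite linear combinations of those of the sequences $a(j)q^{ij}$.

### 5.2. Four rules

For $u<0$, read $\sum_{k=0}^{u-1}$ as $-\sum_{k=u}^{-1}$. In each rule, $E$ refers to the data $(\mathbf p,\boldsymbol\ell)$ on the left side.

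**Proposition 9.**

**(Base)** *If $\ell_3=cu$ with $u\in\mathbb Z$, then*
$$Z_{(s,t,c)}(\boldsymbol\ell)=\sum_{k=0}^{u-1}\big(q^{E(k,\emptyset)}-q^{E(k,\{1\})}\big).$$

**(Shift)** *For a positive triple, $u\in\mathbb Z$ and the $i$-th unit vector $\mathbf e_i$,*
$$Z_{\mathbf p}(\boldsymbol\ell)=\sum_{S\not\ni i}(-1)^{|S|}\sum_{k=0}^{u-1}q^{E(k,S)}+q^{E(u,\emptyset)}Z_{\mathbf p}(\boldsymbol\ell-2up_i\mathbf e_i).$$

**(Dissection)** *If $w\ge1$ is coprime to $st$, then*
$$Z_{(s,t,c)}(w\lambda_1,w\lambda_2,\ell_3)=\sum_{a=0}^{w-1}q^{E(a,\emptyset)}\,Z_{(s,t,cw^2)}\big(\lambda_1,\lambda_2,\ w\ell_3+cw(w-1-2a)\big).$$

**(Twist)** *If $r\in\mathbb Z$ and $c+rst\ne0$, then*
$$Z_{(s,t,c+rst)}(\boldsymbol\ell)=\sum_{n\ge0}B_n(r,\ell_3-r\nu)\,C_n,$$
*where*
$$C_n=\frac1{(q)_n}\sum_{i=0}^n(-1)^iq^{\binom{i+1}2-ni}{n\brack i}Z_{(s,t,c)}(\ell_1,\ell_2,i)$$
*belongs to $\mathcal H$.*

The Base rule extends Morton's formula for torus knots [Mo]. The Twist rule is modelled on the surgery formulas of Habiro [Ha2] and the Laplace transform of Beliakova, Blanchet and Lê [BBL].

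*Proof.* Write $e(y)=Py(y+1-\sigma)$.

*Base.* For $3\notin S$ we have $y(k,S\cup\{3\})=y(k+u,S)$. So the sum for $2Z$ in Lemma 7 telescopes to
$$\sum_{S\subseteq\{1,2\}}(-1)^{|S|}\sum_{k=0}^{u-1}q^{E(k,S)}.$$
The involution $(k,S)\mapsto(u-1-k,\{1,2\}\setminus S)$ sends $y$ to $\sigma-1-y$. It pairs equal terms, which gives the rule.

*Shift.* By Lemma 7, $Z$ is the Abel sum over $k\ge0$ and $S\not\ni i$. Move the lower limit to $k=u$, and use
$$e(y+u)=e(u)+Py\big(y+1-(\sigma-2u)\big).$$

*Dissection.* In the sum over $S\subseteq\{1,2\}$, put $k=wk'+a$. Then $y=wy'+a$, where $y'$ is formed from $k'$, $\lambda_1$ and $\lambda_2$. We have
$$e(wy'+a)=e(a)+Pw^2y'\Big(y'+\frac{2a+1-\sigma}{w}\Big)$$
and
$$\frac{2a+1-\sigma}w=1-\frac{\lambda_1}s-\frac{\lambda_2}t-\frac{w\ell_3+cw(w-1-2a)}{cw^2}.$$
Each of the $w$ resulting Abel sums exists, by Lemma 6 applied to $(s,t,cw^2)$.

*Twist.* Put $a(j)=\psi(j)q^{cj(j+\nu)/st}$. By Lemma 6, $a(j)q^{-ij}$ is admissible for every integer $i$, with Abel sum $Z_{(s,t,c)}(\ell_1,\ell_2,i)$. By (8) and Lemma 4,
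$$C_n={\sum_j}^*a(j){-j\brack n}\in\mathcal H.$$
By definition, the left side of the rule is $\sum^*_ja(j)q^{rj^2-(\ell_3-r\nu)j}$. Insert (9) with $x=-j$. This proves the rule modulo every $(q)_L$. ∎

### 5.3. Proof of Theorem 1(ii)

The next lemma shows that these rules connect every triple to one with last entry $\pm1$.

**Lemma 10.** *Order $\mathbf p$ so that $p_2$ and $p_3$ are odd. There are positive integers $s,t,w$, with $w$ odd, and a sign $\varepsilon$, such that*
$$s\equiv p_1\pmod{p_2p_3},\qquad t\equiv p_2\pmod{sp_3},\qquad p_3w^2\equiv\varepsilon\pmod{st}. \tag{10}$$

*Proof.* Choose $\varepsilon$ with $\varepsilon p_3\equiv3\pmod4$. For every odd prime $\pi\nmid p_3$, quadratic reciprocity gives
$$\Big(\frac{\varepsilon p_3}{\pi}\Big)=\Big(\frac{-1}\pi\Big)\Big(\frac\pi{p_3}\Big).$$
By Dirichlet's theorem, choose a prime $s\equiv p_1\pmod{p_2p_3}$ with $s\equiv\big(\frac{p_1}{p_3}\big)\pmod4$. Then choose a prime $t\equiv p_2\pmod{sp_3}$ with $t\equiv\big(\frac{p_2}{p_3}\big)\pmod4$.

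These are distinct odd primes, and $\varepsilon p_3$ is a nonzero square modulo each. Hence $w$ exists. It can be taken positive and odd because $st$ is odd. ∎

Fix any solution of (10) with $w$ odd, and choose $\bar w$ with $w\bar w\equiv1\pmod{2st}$. **The formula for $Z_{\mathbf p}(\boldsymbol\ell)$** is the result of the following six substitutions. In each step, $\boldsymbol\ell$ denotes the current argument. The first two steps use the permutation symmetry of Lemma 7.

1. Twist in the first entry, with $r=(p_1-s)/(p_2p_3)$. This expresses $Z_{\mathbf p}$ through $Z_{(s,p_2,p_3)}$.
2. Twist in the second entry, with $r=(p_2-t)/(sp_3)$. This passes to $Z_{(s,t,p_3)}$.
3. Shift with $i=1$ and $u=(1-w\bar w)\ell_1/(2s)$, then with $i=2$ and $u=(1-w\bar w)\ell_2/(2t)$. The argument becomes $(w\bar w\ell_1,w\bar w\ell_2,\ell_3)$.
4. Dissect with $\lambda_i=\bar w\ell_i$. This passes to $Z_{(s,t,p_3w^2)}$.
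5. Twist in the third entry, with $r=(p_3w^2-\varepsilon)/(st)$. This passes to $Z_{(s,t,\varepsilon)}$.
6. Evaluate by the Base rule, with $u=\varepsilon\ell_3$.

All arguments and finite summation limits are affine-linear in the summation indices. So every summand is a product of a sign, a power of $q$ with quadratic exponent, and factors $(q)_m^{\pm1}$ with $m$ affine-linear. Thus the sum is $q$-hypergeometric.

Each twist contributes three indices, one of which has infinite range. Steps 4 and 6 contribute one index each, and the finite sums split off in step 3 have smaller depth. The total depth is therefore at most eleven.

It remains to prove the truncation statement. In the Twist rule, keep only $n<2L$, and replace each $Z_{(s,t,c)}(\ell_1,\ell_2,i)$ by a Laurent polynomial congruent to it modulo $(q)_{2L}$. Then $C_n$ changes by an element of $\big((q)_{2L}/(q)_n\big)\mathcal H$, so it stays in $\mathcal H$. Its numerator is now a Laurent polynomial that vanishes in $R_n$, so the new $C_n$ lies in $R$.

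By Lemma 8, $B_nC_n$ changes by a multiple of $(q)_{2L}/(q)_{\lfloor n/2\rfloor}$, and hence by a multiple of $(q)_L$. The discarded terms are also multiples of $(q)_L$. So the truncated twist is a Laurent polynomial that is correct modulo $(q)_L$.

Steps 3 and 4 have coefficients in $R$ and lose no precision. Applying the preceding argument to steps 5, 2 and 1, with $4L$, $2L$ and $L$ in place of $L$, completes the proof. ∎

A twist with $r=0$ can be omitted. If $p_3\equiv\pm1\pmod{p_1p_2}$, only steps 5 and 6 are needed. For $\mathbf p=(3,5,4)$ one can take $(s,t,w,\varepsilon)=(3,5,7,1)$, so there is again only one infinite sum.

## 6. Proof of Theorem 2

For $\mathbf p=(2,3,c)$, $\boldsymbol\ell=(1,1,\ell)$ and $\ell<c/2$, only $S=\emptyset$ can contribute to $\rho$. It does so exactly when $6\ell>c$. The relation $\sim$ in (2) is therefore Theorem 1(i). We now prove the two equalities in (2), for all integers $p$ and $\ell$.

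### 6.1. The double sums

**Lemma 11.** *Let $a(j)q^{ij}$ be admissible for every integer $i$, and let $Y_n\in R[x^{\pm1}]$. Suppose that for each $i\ge0$,*
$$\sum_nY_n(q^i)={\sum_j}^*a(j)q^{ij},$$
*with finitely many nonzero terms on the left. For $r,b\in\mathbb Z$, let $\mathcal L$ be the $R$-linear map $x^j\mapsto q^{rj^2+bj}$. Then $\sum_n\mathcal LY_n$ converges in $\mathcal H$ to $\sum^*_ja(j)q^{rj^2+bj}$.*

*Proof.* For $g:\mathbb Z\to R$, let $\langle Y,g\rangle$ be the image of $Y$ under $x^j\mapsto g(j)$. By hypothesis, the identity $\sum_n\langle Y_n,g\rangle=\sum^*a(j)g(j)$ holds, with finitely many nonzero terms, for $g(j)=q^{ij}$ with $i\ge0$. By (8) it holds for $g(j)={j\brack m}$. By (9) it holds modulo each $(q)_L$ for $g(j)=q^{rj^2+bj}$. ∎

Take $(s,t)=(2,3)$ and $\ell_1=\ell_2=1$. Then $\nu=1$ and $\sum\psi(j)z^j=(1-z^2)/(1+z^3)$. For $x\in q^{\mathbb Z}$ put
$$F(x)={\sum_j}^*\psi(j)q^{-j(j+1)/6}x^j .$$
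The Base rule gives $F(1)=0$. Shifting $j$ by $3$ gives
$$F(x)=1-q^{-1}x^2-q^{-2}x^3F(x/q).$$
Hence $Y(x)=x+x^2F(x)$ satisfies
$$Y(1)=1,\qquad Y(x)+x^3Y(x/q)=x+x^2. \tag{11}$$

Put $Y_n(x)=q^n(qx)_n(1/x)_n$ and $\tau_n=(qx)_n(q/x)_n$. Using
$$\tau_{n+1}-\tau_n=q^{n+1}\big(q^{n+1}-x-x^{-1}\big)\tau_n,$$
one checks that
$$Y_{n+1}(x)+x^3Y_{n+1}(x/q)=(1-x)(1-x^2)(\tau_{n+1}-\tau_n),$$
$$Y_{n+1}(x)+x^2q^{n+1}(qx)_n(1/x)_{n+1}=(1-x)(\tau_{n+1}-\tau_n).$$
At $x=q^i$ with $i\ge1$, both identities telescope over $n\ge0$, since $\tau_0=1$ and $\tau_n=0$ for $n\ge i$. The first shows that $\sum_nY_n$ satisfies (11), so it equals $Y$. The second then gives a series for $F$. Thus, for $x=q^i$ with $i\ge0$ (the case $i=0$ being immediate),
$$F(x)=-\sum_{n\ge0}q^{n+1}(qx)_n(1/x)_{n+1},\qquad x+x^2F(x)=\sum_{n\ge0}q^n(qx)_n(1/x)_n. \tag{12}$$

The $q$-binomial theorem gives
$$(qx)_n(1/x)_m=\sum_k(-1)^kq^{k(k+1)/2}{n+m\brack n-k}x^k. \tag{13}$$
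The substitutions $k\mapsto-1-k$ and $k\mapsto-k$ give, respectively,
$$O_n(p,-\ell)=-q^{-\ell}O_n(p,\ell),\qquad A_n(p,-1-b)=A_n(p,b). \tag{14}$$

**The case $c=6p-1$.** Apply Lemma 11 to the first identity in (12), with $x^j\mapsto q^{pj(j+1)-\ell j}$. By (6) and (13),
$$Z_\ell=-\sum_nq^{n+1}O_n(p,\ell).$$
In particular, $Z_{-\ell}=-q^{-\ell}Z_\ell$ by (14).

Now apply Lemma 11 to the second identity in (12), with $x^j\mapsto q^{pj^2+(\ell-3p)j}$. Since $\ell-3p=-1-b$, we obtain
$$\sum_nq^nA_n(p,b)=q^{\ell-2p}+q^{2\ell-2p}Z_{-\ell}=q^{\ell-2p}(1-Z_\ell).$$
This proves (2).

**The case $c=6p+1$.** Use the previous case with $(-p,-\ell)$ in place of $(p,\ell)$, and apply the automorphism $q\mapsto q^{-1}$ of $\mathcal H$. By (6), it sends $Z_{(2,3,-c)}(1,1,-\ell)$ to $Z_{(2,3,c)}(1,1,\ell)$. It multiplies ${m\brack k}$ by $q^{-k(m-k)}$, so
$$O_n(-p,-\ell)\mapsto q^{-n(n+1)}O_n(p,\ell),\qquad A_n(-p,\ell-3p-1)\mapsto q^{-n^2}A_n(p,3p-\ell).$$
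This proves (2) in the remaining case.

### 6.2. The Andrews–Gordon forms

Identities (3) and (4) are finite forms of the Andrews–Gordon identities and of Hikami's variant of them [A, Hi3]. Here is a short proof.

Put $\hat A_n=A_n/(q^{n+1})_n$ and $\hat O_n=O_n/(q^{n+1})_{n+1}$. For $e\in\{0,1\}$, the limiting case of Bailey's lemma [A] states that
$$\frac{q^{k^2+ek}}{(q)_{n-k}(q)_{n+k+e}}=\sum_{m=0}^n\frac{q^{m^2+em}}{(q)_{n-m}(q)_{m-k}(q)_{m+k+e}},$$
where $1/(q)_j=0$ for $j<0$. It yields
$$\hat A_n(p+1,b)=\sum_mq^{m^2}{n\brack m}\hat A_m(p,b),\qquad \hat O_n(p+1,\ell)=\sum_mq^{m^2+m}{n\brack m}\hat O_m(p,\ell). \tag{15}$$
By (13), $\hat A_n(0,0)=\hat O_n(0,1)=\delta_{n,0}$. Iterating (15) proves (4) for $b=0$ and (3) for $\ell=1$.

Next use
$$(1-q^{2n+1}){2n\brack n-k}=(1-q^{n+k+1}){2n+1\brack n-k},$$
$$(1-q^{2n+2}){2n+1\brack n-k}=(1-q^{n+1-k}){2n+2\brack n+1-k}.$$
Together with (14), these give
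$$(1-q^{2n+1})A_n(p,p)=O_n(p,0)-q^{n+1}O_n(p,-1)=q^nO_n(p,1),$$
$$(1-q^{2n+2})O_n(p,p)=A_{n+1}(p,0)-q^{n+1}A_{n+1}(p,-1)=(1-q^{n+1})A_{n+1}(p,0).$$
That is, $\hat A_n(p,p)=q^n\hat O_n(p,1)$ and $\hat O_n(p,p)=\hat A_{n+1}(p,0)$. These are (4) for $b=p$ and (3) for $\ell=p$. Increasing $p$ by (15), with $b$ or $\ell$ fixed, gives all remaining cases. ∎

### 6.3. The ten families of [LOS]

Insert (3) and (4) into (2). For $\ell=p$, also shift $n$ by one. The series $H_p^{(i)}$ of [LOS] become the following.

| $c=6p-1$ | $c=6p+1$ |
|---|---|
| $H_p^{(1)}=-q^{-1}Z_1$ | $H_p^{(8)}=-qZ_1$ |
| $H_p^{(2)}=1-Z_p$ | $H_p^{(10)}=1-Z_p$ |
| $H_p^{(3)}=q^{-1}(1-Z_{2p-1})$ | $H_p^{(6)}=1-Z_{2p}$ |
| $H_p^{(4)}=1-Z_{2p}$ | $H_p^{(7)}=q(1-Z_{2p+1})$ |
| $H_p^{(5)}=q^{p-1}(1-Z_{3p-1})$ | $H_p^{(9)}=q^{p}(1-Z_{3p})$ |

Taking constant terms in (2) at each root of unity recovers the main theorem of [LOS], with two small corrections to its arXiv statement. In the identity for $H_p^{(9)}$, the term $p-1$ in the exponent should be $p$. The identity for $H_p^{(10)}$ needs an additional $+1$ on the right side. Both corrections are already forced at $p=1$, where the definitions give $H_1^{(9)}=H_1^{(7)}$ and $H_1^{(10)}=1+q^{-1}H_1^{(8)}$.
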